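\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Complements of chaotic Levi-flat hypersurfaces]{A short proof of the convexity of the complement of a chaotic Levi-flat hypersurface}
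\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Canales Gonz\'alez: if a compact real analytic Levi-flat hypersurface in a compact complex surface has no transverse invariant measure, then the components of its complement are modifications of Stein spaces. One linear equation along the leaves provides an integrable transverse density, and an explicit integral turns this density into a strictly plurisubharmonic function that is infinite along the hypersurface. No Brownian motion, harmonic measures or Lyapunov exponents are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact real analytic hypersurface in a complex surface $X$. Each tangent space of $M$ contains exactly one complex line. One says that $M$ is Levi-flat when these lines are tangent to a foliation $\F$ of $M$ by holomorphic curves, the CR foliation. This note is about the way in which the dynamics of $\F$ forces $X\setminus M$ to be convex. Three kinds of examples are distinguished in \cite{Canales}, whose terminology we adopt.

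\vspace{1em}

\noindent\textbf{Periodic hypersurfaces.} These are fibered by compact curves, like the preimage of a circle of regular values under a holomorphic fibration.

\vspace{1em}

\noindent\textbf{Quasi-periodic hypersurfaces.} Here $\F$ is the kernel of a closed $1$-form, possibly on a double cover. Linear hypersurfaces of complex tori are of this kind.

\vspace{1em}

\noindent\textbf{Chaotic hypersurfaces.} These carry no transverse invariant measure. An example is the $\R\Proj^1$-bundle inside a flat $\C\Proj^1$-bundle over a curve, when the monodromy is real and non elementary.

\vspace{1em}

A complex manifold is \emph{strongly pseudoconvex} if it has a smooth exhaustion function that is strictly plurisubharmonic outside a compact set. It is then a modification of a Stein space. In the first two examples, compact Levi-flat hypersurfaces accumulate on $M$, and the maximum principle forbids such a function on $X\setminus M$. The main theorem of Canales Gonz\'alez \cite{Canales} says that, in contrast, \textit{the components of the complement of a chaotic Levi-flat hypersurface in a compact complex surface are strongly pseudoconvex}. Earlier cases are due to Takeuchi \cite{Takeuchi}, for $\C\Proj^2$, and to Diederich and Ohsawa \cite{DO}, for flat bundles with Fuchsian monodromy. We give a new proof of this theorem, under the same hypotheses.

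\vspace{1em}

The proof in \cite{Canales} rests on the theorem of Deroin and Kleptsyn \cite{DK}, obtained through leafwise Brownian motion, that \emph{every} harmonic measure of $\F$ has negative Lyapunov exponent. The Hahn--Banach theorem converts this into a smooth metric of positive curvature on the normal bundle $N_\F$. The metric is extended to a neighbourhood of $M$, and a theorem of Brunella \cite{Brunella} concludes. Zung \cite{Zung} constructs such a metric by a diffusion, again with Brownian motion. For holomorphic foliations of K\"ahler surfaces, Deroin, Dupont and Kleptsyn \cite[Section 3]{DDK} reach positivity along the leaves by a quick integration by parts. Their argument needs the uniqueness of the harmonic current, a deep theorem of Dinh, Nguy\^en and Sibony \cite{DNS}.

\vspace{1em}

Our observation is that a smooth metric is not needed. A positively curved metric $u(z,t)\abs{\d t}$ on $N_\F$ that is merely \emph{integrable} in the transverse variable $t$ is enough, and one is obtained by minimizing a quadratic functional. In coordinates where $M=\{\Im w=0\}$ we then put
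\[
\Phi(z,w)=\int\frac{\d t}{u(z,t)\,\abs{w-t}^2}.
\]
The function $\log\Phi$ is plurisubharmonic. It tends to infinity at \emph{every} point of $M$, because $u$ is integrable and $1/\abs{t}$ is not. Up to an error that vanishes at $M$, it does not depend on the coordinates. Beyond basic analysis, we only use Cartan's normal form and the Harnack and interior estimates on a plane disc, with Grauert's theorem for the final passage to Stein spaces. We do not reprove the existence of a smooth positively curved metric on $N_\F$, which \cite{Canales} also uses for other purposes.

\vspace{1em}

Several ingredients are borrowed. The compactness argument of Lemma \ref{lem:poincare} is close to the one in \cite[Section 3]{DDK}, which comes from \cite{DK}. The use of a spectral gap on half-densities goes back to the work of Virtser \cite{Virtser} and Guivarc'h \cite{Guivarch} on random matrices. The plan of gluing local potentials whose differences vanish at $M$ is Brunella's \cite{Brunella}, and the gluing formula is Demailly's \cite{Demailly}. The combination of a non smooth metric with the integral $\Phi$ is, to our knowledge, new.

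\section{Preliminaries}

We write $\D_r$ for the disc $\{\abs z<r\}$, $\D=\D_1$ and $I={]-1,1[}$. The Lebesgue measure of $\C$ is $\d A$. The operators $\nabla$ and $\Delta$ are the Euclidean ones, and act on the variable $z$ only.

\subsection{Levi-flat hypersurfaces}

From now on, $M$ is a compact real analytic Levi-flat hypersurface in a complex surface $X$. By a classical theorem of \'E.~Cartan \cite{Cartan}, near each of its points $M$ has the equation $\Im w=0$ in suitable holomorphic coordinates $(z,w)$. After dilations, we obtain finitely many such charts $(z_j,w_j)$, $1\leq j\leq\ell$, whose images contain $\overline{\D}_4\times\overline{\D}$ and for which the bidiscs
\[
U_j=\{\abs{z_j}<1,\ \abs{w_j}<1\}
\]
cover $M$. Let $t_j=w_j|_M$. The flow box $B_j\subset M$ is the set where $(z_j,t_j)\in\D_4\times I$, and its plaques are the discs on which $t_j$ is constant.

The holomorphic function $w_k$ is real on the plaques, hence locally constant on them. So $\partial w_k/\partial z_j$ vanishes on $M$, and therefore near $M$. Near a point of $M$, the change of coordinates thus reads
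\begin{equation}\label{eq:change}
(z_k,w_k)=\bigl(f(z_j,w_j),\,g(w_j)\bigr),
\end{equation}
where $f$ and $g$ are holomorphic, $g$ is real on the real axis, and $g'\neq0$. The maps $g$ generate the holonomy of $\F$. A \emph{transverse invariant measure} is a family of finite positive measures $m_j$ on $I$, not all zero, such that each $g$ carries $m_j$ to $m_k$ on its domain.

\subsection{Transverse densities}

\begin{deff}
A \emph{transverse density of weight $s$} is a family $v=(v_j)$ of real measurable functions on the boxes $B_j$ such that, for each change of coordinates \eqref{eq:change},
\begin{equation}\label{eq:density}
v_j(z,t)=\abs{g'(t)}^s\,v_k\bigl(f(z,t),g(t)\bigr)
\end{equation}
almost everywhere. When $s=1/2$ we call $v$ a \emph{half-density}.
\end{deff}

These are the sections of the line bundle $\abs{N_\F^*}^s$ over $M$, which has smooth positive sections whether or not $\F$ is transversely orientable. A positive density $u$ of weight $1$ is a metric $u_j\abs{\d t_j}$ on $N_\F$. Its curvature along the leaves is positive when $\Delta\log u_j<0$.

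Fix a smooth positive area form along the leaves, written $a=a_j\d A$ in $B_j$. For a half-density $v$, the measures $v_j^2\,a_j\d A\d t$ and $\abs{\nabla v_j}^2\d A\d t$ do not depend on the chart. Indeed, the factor $\abs{g'(t)}$ is constant along plaques and the Dirichlet integral is conformally invariant. We may therefore define
\[
\norm v^2=\int_M v_j^2\,a_j\d A\d t,\qquad E(v)=\int_M\abs{\nabla v_j}^2\d A\d t,
\]
and we write $\langle\cdot,\cdot\rangle$ for the scalar product of $\norm\cdot$. Let $H$ be the space of half-densities such that $v_j$ and its weak gradient $\nabla v_j$ are square integrable for all $j$. It is a Hilbert space for the norm $(\norm v^2+E(v))^{1/2}$. No derivative in $t$ is involved.

\subsection{Classical results}

We use the following standard facts on elliptic equations in the plane; see \cite[Sections 6.1 and 8.3, Corollary 8.21]{GT}.

\begin{prop}\label{prop:elliptic}\leavevmode
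\begin{enumerate}
\item\label{it:reg} If $q$ and $\varphi$ are smooth, every weak $W^{1,2}_{\mathrm{loc}}$ solution of $\Delta v+qv=\varphi$ is smooth. For a solution on $\D_2$ we have $\norm v_{\mathcal C^n(\D)}\leq C_n(1+\sup_{\D_2}\abs v)$, where $C_n$ depends only on $n$ and on bounds for $q$, $\varphi$ and their derivatives.
\item\label{it:harnack} If $v>0$ satisfies $\Delta v+Vv=0$ on $\D_3$, then $\sup_{\D_2}v\leq C\inf_{\D_2}v$, where $C$ depends only on a bound for $\abs V$.
\end{enumerate}
\end{prop}

\begin{thm}[Grauert \cite{Grauert}; see {\cite[\S2]{Peternell}}]\label{thm:grauert}
A strongly pseudoconvex manifold is a modification of a Stein space: it admits a proper holomorphic map onto a Stein space that is an isomorphism over the complement of a finite set.
\end{thm}

Finally, let $F=\int e^{\varphi_t}\d m(t)$, where $m$ is a positive measure and the $\varphi_t$ are smooth real functions for which one may differentiate under the integral. The Cauchy--Schwarz inequality gives $i\partial F\wedge\bar\partial F\leq F\int e^{\varphi_t}\,i\partial\varphi_t\wedge\bar\partial\varphi_t\d m(t)$, that is,
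\begin{equation}\label{eq:convex}
\ddb\log F\geq\frac1F\int e^{\varphi_t}\,\ddb\varphi_t\d m(t).
\end{equation}

\section{Dynamics of Levi-flat hypersurfaces}

In this section we assume that $\F$ has no transverse invariant measure, and we construct an integrable metric of positive curvature on $N_\F$.

\subsection{Dynamics and a Poincar\'e inequality}

The dynamical hypothesis enters only through the next lemma.

\begin{lem}\label{lem:poincare}
There is $c>0$ such that $E(v)\geq2c\norm v^2$ for all $v\in H$.
\end{lem}

\begin{proof}
Otherwise there are $v_n\in H$ with $\norm{v_n}=1$ and $E(v_n)\to0$. Since $M$ is compact, we may assume that the probability measures $v_{n,j}^2\,a_j\d A\d t$ converge weakly to a probability measure $\mu$ on $M$. In each box,
\[
\int_{B_j}\abs{\nabla(v_{n,j}^2)}\d A\d t\leq C\norm{v_n}E(v_n)^{1/2}\longrightarrow0 .
\]
Hence the $z$-derivatives of the distribution $\mu/a_j$ vanish, so $\mu=a_j\d A\d m_j(t)$ in $B_j$ for a finite positive measure $m_j$ on $I$. As $\mu$ and $a$ are globally defined, the measures $m_j$ correspond to each other under the maps $g$. They form a transverse invariant measure, a contradiction.
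\end{proof}

\subsection{An integrable metric of positive curvature}

\begin{prop}\label{prop:metric}
There are a transverse density $u$ of weight $1$ and constants $b,C_1,C_2,\ldots>0$ with the following properties. For every $j$ and almost every $t\in I$, the function $u_j(\cdot,t)$ is smooth on $\D$, and on this disc
\begin{enumerate}
\item\label{it:lower} $u_j\geq b$;
\item\label{it:deriv} the $z$-derivatives of $\log u_j$ of order $n\geq1$ are bounded by $C_n$;
\item\label{it:curv} $-\partial^2\log u_j/\partial z\partial\bar z\geq b$.
\end{enumerate}
Moreover,
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{it:int} $\int_Iu_j(z,t)\d t<\infty$ for every $z\in\D$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth positive half-density $h$ on $M$. By Lemma \ref{lem:poincare}, the quadratic form $E(v)-c\norm v^2$ is equivalent to the square of the norm of $H$. So the functional
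\[
Q(v)=E(v)-c\norm v^2-2\langle h,v\rangle
\]
has a unique minimizer $v\in H$. Since $Q(\abs v)\leq Q(v)$, we have $v\geq0$. The Euler--Lagrange equation in $B_j$ is
\begin{equation}\label{eq:EL}
-\Delta v_j=a_j\,(c\,v_j+h_j).
\end{equation}
Test it against products $\varphi(z)\chi(t)$, with $\varphi$ in a countable $\mathcal C^1$-dense set of test functions. We find that for almost every $t$, the function $v_j(\cdot,t)$ is a weak $W^{1,2}$ solution on $\D_4$. It is therefore smooth, after modification on a null set. We fix such a $t$. The constants below do not depend on $t$ or $j$.

Choose $\beta>0$ with $a_jh_j\geq\beta$ on every $B_j$. Then $v_j\geq0$ and $-\Delta v_j\geq\beta$. The minimum principle on the discs $\D_R$, with $R\to4$, gives $v_j\geq\beta(16-\abs z^2)/4$. In particular $v_j\geq\beta$ on $\D_3$. On that disc, \eqref{eq:EL} reads $\Delta v_j+Vv_j=0$, where $V=a_j(c+h_j/v_j)$ is uniformly bounded. Applying part \eqref{it:harnack} of Proposition \ref{prop:elliptic} to this equation, and part \eqref{it:reg} to \eqref{eq:EL}, we get
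\begin{equation}\label{eq:harnack}
\norm{v_j(\cdot,t)}_{\mathcal C^n(\D)}\leq C'_n\inf_{\D}v_j(\cdot,t)\qquad\text{for all }n\geq0 .
\end{equation}

Put $u=v^2$. Property \eqref{it:lower} follows from $v_j\geq\beta$, and \eqref{it:deriv} from \eqref{eq:harnack}. Property \eqref{it:curv} follows from
\[
-\Delta\log v_j=V+\abs{\nabla\log v_j}^2\geq c\,a_j .
\]
Finally, \eqref{eq:harnack} gives $u_j(z,t)\leq C\int_\D v_j^2(\cdot,t)\d A$ for all $z\in\D$, and the right-hand side is integrable in $t$. This proves \eqref{it:int}.
\end{proof}

By Fubini's theorem and continuity along plaques, $u$ satisfies \eqref{eq:density} for almost every $t$ and \emph{every} $z$ for which the point lies in $U_j\cap U_k$.

\section{Geometry of the complement}

We can now prove the theorem.

\begin{thm}[Canales Gonz\'alez {\cite[Theorem 4.1]{Canales}}]\label{thm:main}
Let $M$ be a compact real analytic Levi-flat hypersurface in a compact complex surface $X$, and assume that its CR foliation has no transverse invariant measure. Then every connected component of $X\setminus M$ is strongly pseudoconvex, and hence is a modification of a Stein space.
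\end{thm}

Let $u$ be given by Proposition \ref{prop:metric}, and let $\omega$ be the $(1,1)$-form of a hermitian metric on $X$. On $U_j\setminus M$, in the coordinates $(z,w)=(z_j,w_j)$, define
\[
\Phi_j(z,w)=\int_I\frac{\d t}{u_j(z,t)\,\abs{w-t}^2},\qquad \psi_j=\log\Phi_j-\abs{\Im w}^{1/2}.
\]
These functions are smooth: by \eqref{it:lower} and \eqref{it:deriv} in Proposition \ref{prop:metric}, each $z$-derivative of $1/u_j$ is bounded uniformly in $t$. There are three steps.
\begin{enumerate}
\item The $\psi_j$ are strictly plurisubharmonic and tend to $+\infty$ at $M$.
\item Their differences tend to $0$ at $M$.
\item They can be glued.
\end{enumerate}

\subsection{Local potentials}

\begin{lem}\label{lem:local}
There is $\kappa>0$ such that $\ddb\psi_j\geq\kappa\omega$ on $U_j\setminus M$ for all $j$. Moreover, $\Phi_j$ and $\psi_j$ tend to $+\infty$ at every point of $M\cap U_j$.
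\end{lem}

\begin{proof}
Apply \eqref{eq:convex} to $\varphi_t=-\log u_j(z,t)-2\log\abs{w-t}$. The second term is pluriharmonic off $M$, so Proposition \ref{prop:metric}\eqref{it:curv} gives $\ddb\log\Phi_j\geq b\,i\d z\wedge\d\bar z$. We also have
\[
\ddb\bigl(-\abs{\Im w}^{1/2}\bigr)=\tfrac1{16}\abs{\Im w}^{-3/2}\,i\d w\wedge\d\bar w\geq\tfrac1{16}\,i\d w\wedge\d\bar w .
\]
Adding these proves the first assertion, since the chart extends beyond $\overline{U}_j$.

Let $(z_0,t_0)\in M\cap U_j$. By the Cauchy--Schwarz inequality,
\[
+\infty=\left(\int_I\frac{\d t}{\abs{t_0-t}}\right)^2\leq\int_Iu_j(z_0,t)\d t\cdot\int_I\frac{\d t}{u_j(z_0,t)\,\abs{t_0-t}^2}.
\]
The first factor on the right is finite by Proposition \ref{prop:metric}\eqref{it:int}, so the second is infinite. Fatou's lemma now shows that $\Phi_j(z,w)\to+\infty$ as $(z,w)\to(z_0,t_0)$.
\end{proof}

\subsection{Change of coordinates}

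\begin{lem}\label{lem:compare}
The difference $\psi_j-\psi_k$ tends to $0$ at every point of $M\cap U_j\cap U_k$.
\end{lem}

\begin{proof}
Let $p=(z_0,t_0)$ be such a point, written in the chart $j$. It is enough to show that $\Phi_k/\Phi_j\to1$ at $p$. We work in a small bidisc around $p$ on which \eqref{eq:change} holds. For small $\epsilon>0$ let $J={]t_0-\epsilon,t_0+\epsilon[}$. Let $\Phi_j^\epsilon$ and $\Phi_k^\epsilon$ be the parts of the integrals $\Phi_j$ and $\Phi_k$ taken over $J$ and $g(J)$ respectively. For fixed $\epsilon$ the remaining parts stay bounded near $p$, because $u_j,u_k\geq b$. By Lemma \ref{lem:local}, both $\Phi_j^\epsilon/\Phi_j$ and $\Phi_k^\epsilon/\Phi_k$ therefore tend to $1$ at $p$.

At the point with coordinates $(z,w)$ in the chart $j$, a change of variable gives
\[
\Phi_k^\epsilon=\int_J\frac{\abs{g'(t)}\d t}{u_k\bigl(f(z,w),g(t)\bigr)\,\abs{g(w)-g(t)}^2}.
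\]
By \eqref{eq:density} with $s=1$, the quotient of this integrand by that of $\Phi_j^\epsilon$ is, for almost every $t$,
\[
\frac{u_k\bigl(f(z,t),g(t)\bigr)}{u_k\bigl(f(z,w),g(t)\bigr)}\cdot\abs{\frac{g'(t)(w-t)}{g(w)-g(t)}}^2 .
\]
The first factor compares two values of $u_k$ on the same plaque, so it is $1+O(\abs{w-t})$ by Proposition \ref{prop:metric}\eqref{it:deriv}. The second is $1+O(\abs{w-t})$ by Taylor's formula. Hence $\abs{\log(\Phi_k^\epsilon/\Phi_j^\epsilon)}\leq C\epsilon$ when $\abs{w-t_0}<\epsilon$, with $C$ independent of $\epsilon$. It follows that the upper limit of $\abs{\log(\Phi_k/\Phi_j)}$ at $p$ is at most $C\epsilon$, and $\epsilon$ is arbitrarily small.
\end{proof}

\subsection{The exhaustion function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose smooth functions $\theta_j$ with compact support in $U_j$ such that $\sum\theta_j^2=1$ near $M$. There is $K>0$ such that, wherever $\theta_j\neq0$,
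\[
\theta_j^2\,\ddb\log\theta_j^2=2\theta_j\,\ddb\theta_j-2i\partial\theta_j\wedge\bar\partial\theta_j\geq-K\omega .
\]
Fix $L>2\ell K/\kappa$. By Lemma \ref{lem:compare} and compactness, $M$ has an open neighbourhood $W$ on which $\sum\theta_j^2=1$ and such that, for all $j$ and $k$,
\[
L\abs{\psi_j-\psi_k}\leq\log2\qquad\text{on }(W\setminus M)\cap\supp\theta_j\cap\supp\theta_k .
\]
On $W\setminus M$ consider the smooth functions
\[
S=\sum_j\theta_j^2\,e^{L\psi_j},\qquad\rho=\log S,
\]
where the $j$-th term is extended by zero outside $U_j$. By the choice of $W$ we have $S\geq\frac12e^{L\psi_j}$ on $\supp\theta_j$. Lemma \ref{lem:local} then shows that $\rho\to+\infty$ at $M$.

Take a point near which each $\theta_j$ either has no zero or vanishes identically. There, inequality \eqref{eq:convex} for a finite sum and Lemma \ref{lem:local} give
\[
\ddb\rho\geq\sum_{j\,:\,\theta_j\neq0}\frac{e^{L\psi_j}}{S}\Bigl(L\theta_j^2\,\ddb\psi_j+\theta_j^2\,\ddb\log\theta_j^2\Bigr)\geq(L\kappa-2\ell K)\,\omega .
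\]
Such points are dense, so the bound $\ddb\rho\geq(L\kappa-2\ell K)\,\omega>0$ holds on all of $W\setminus M$.

Multiply $\rho$ by a smooth function with compact support in $W$ that equals $1$ near $M$, and extend the product by zero. Since $X$ is compact, the result is a smooth exhaustion function of $X\setminus M$, strictly plurisubharmonic outside a compact set. Its restriction to any connected component has the same properties, and Theorem \ref{thm:grauert} completes the proof.
\end{proof}

\end{document}
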